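# A short proof of the invariance principle for Brownian motion on stable looptrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Archer proved that simple random walk on a large discrete stable looptree converges to Brownian motion on the stable looptree. We give a short proof from two exact identities, one for the metrics and one for the walk. It uses neither the Curien–Kortchemski convergence theorem for looptrees nor Croydon's convergence theorem for resistance forms. An independent final section gives a short proof of Archer's volume theorems, with optimal exponents.

## 1. Introduction

### 1.1 The theorem

Fix $\alpha\in(1,2)$. Let $X$ be the spectrally positive stable process with $\mathbb E\exp(-\lambda X_t)=\exp(t\lambda^\alpha)$, and let $\mathbf e$ be its normalised excursion. For a jump time $u$ of $\mathbf e$, put
$$\Delta_u=\mathbf e_u-\mathbf e_{u-},\qquad x_u(t)=\mathbf 1_{u\le t}\Big(\inf_{[u,t]}\mathbf e-\mathbf e_{u-}\Big)^+\in[0,\Delta_u].$$
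On a circle of length $L$, the distance and the effective resistance between $a,b\in[0,L]$ are
$$\delta_L(a,b)=\min(|a-b|,\,L-|a-b|),\qquad \varrho_L(a,b)=|a-b|(L-|a-b|)/L.$$
They satisfy $\frac12\delta_L\le\varrho_L\le\delta_L\le|a-b|$. For $s,t\in[0,1]$, define
$$d(s,t)=\sum_u\delta_{\Delta_u}(x_u(s),x_u(t)),\qquad R(s,t)=\sum_u\varrho_{\Delta_u}(x_u(s),x_u(t)).\tag{1}$$
These are the pseudometrics of [CK] and [A], written as single sums as in [Kh]. A term vanishes unless $u$ is the most recent common ancestor of $s$ and $t$, or an ancestor of exactly one of them.

The *stable looptree* is $K=[0,1]/\{d=0\}$. Let $p:[0,1]\to K$ be the projection, $\rho=p(0)$ the root, and $\nu$ the image of Lebesgue measure. *Brownian motion* $B$ is the process associated with $(K,R,\nu)$, started at $\rho$. Its definition is recalled in Section 3.

For a plane tree $T$, the vertices of $\mathrm{Loop}(T)$ are the edges of $T$. Around each vertex of $T$, the incident edges are joined into a cycle. Cycles of length one and two are kept, so every vertex of $\mathrm{Loop}(T)$ has degree 4. Its root is the edge from the root of $T$ to its first child.

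Let $T_n$ be a random plane tree with $n$ vertices and Łukasiewicz path $W=W^n$. Assume that, for some constants $a_n>0$,
$$(W_{\lfloor nt\rfloor}/a_n)_{t\in[0,1]}\to\mathbf e\ \text{ in law for the Skorokhod topology},\qquad \mathrm{Height}(T_n)/a_n\to0\ \text{ in probability}.\tag{H}$$

The main example is Archer's: a critical Galton–Watson tree conditioned to have $n$ vertices, whose offspring variables satisfy $(\xi_1+\dots+\xi_n-n)/a_n\to X_1$ in law, with the usual aperiodicity convention. By Duquesne's theorem [D] (see also [Ko]), the first limit in (H) holds and $(a_n/n)\mathrm{Height}(T_n)$ is tight. The second limit follows because $a_n=n^{1/\alpha+o(1)}$.

Write $V_n$ for the vertex set of $\mathrm{Loop}(T_n)$, $\rho_n$ for its root, and $\nu_n$ for its uniform probability measure. Let $d_n$ and $R_n$ be the graph distance and the effective resistance, both divided by $a_n$. Let $Z^n$ be discrete-time simple random walk from $\rho_n$.

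**Theorem 1** (Archer [A, Theorem 1.1]). *Almost surely, $R$ is a resistance metric on $K$, and $B$ has continuous paths. Under (H), the trees $T_n$ and the excursion $\mathbf e$ can be realised on one probability space on which the following holds almost surely.*

*The spaces $(V_n,d_n)$ and $(K,d)$ embed isometrically in a common metric space in which $V_n\to K$ in Hausdorff distance and*
$$\big(Z^n_{\lfloor4na_nt\rfloor}\big)_{t\ge0}\longrightarrow(B_t)_{t\ge0}$$
*in law, for uniform convergence on compact time intervals. The same holds with $R_n,R$ in place of $d_n,d$.*

The proof is pathwise. It therefore also covers Archer's general version, in which the size $n$ is replaced by any $|T_n|\to\infty$.

### 1.2 Previous work

Archer's proof has four parts.

1. She builds an explicit network for each finite subset of $K$, to show that $R$ is a resistance metric.
2. She adapts the proof of the convergence theorem of Curien and Kortchemski [CK, Theorem 4.1] to $R$, and adds the measures.
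3. She applies Croydon's theorem [C]. Its proof, which follows the strategy of [ALW], obtains tightness from local-time and hitting-time estimates. It then extracts subsequential Feller limits and identifies them through killed resolvents.
4. She transfers the result from continuous to discrete time.

I know of no other proof of Theorem 1, although its ingredients have been extended. Khanfir [Kh] and Kortchemski and Marzouk [KM] treat more general looptrees. Noda [N] treats discrete-time chains on general networks. Oishi [O] obtains convergence rates for semigroups from resolvent estimates, under volume assumptions.

### 1.3 What is new

For the metrics, the discrete analogues of the $x_u(t)$ add up to the Łukasiewicz path plus the height; see (3). Subtracting the contributions of finitely many large loops then controls all the others at once, uniformly and with no case analysis. That $R$ is a resistance metric follows by passing to the limit in a matrix identity.

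For the walk, applying the discrete Green kernel to an eigenfunction of $B$ produces an approximate eigenfunction of $Z^n$; see (7). One geometric series then gives convergence of the semigroups, uniformly over all starting points and all times. This gives both the finite-dimensional limits and tightness. No local times, hitting estimates, subsequential limit processes or time changes are needed.

Besides Duquesne's theorem, which only verifies (H), and Kigami's definition of $B$, the proof uses only textbook facts. They are stated where they are used.

Several ideas are borrowed. The identity in Lemma 2 and the separation of large and small loops come from [CK]. The Green kernel (6) is also central in [ALW, C, O]. Correcting a test function to fit a discrete generator is the idea of the Trotter–Kurtz method [EK].

The proof of Theorem 1 occupies Sections 2–4. Section 5 is not needed for it.

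## 2. Convergence of the metrics

**Lemma 2.** *Almost surely, $\sum_u x_u(t)=\mathbf e_t$ for every $t\in[0,1]$, and the series converges uniformly.*

*Proof.* Let $S_t=\{\inf_{[s,t]}X:0\le s\le t\}$. Fix $t$. By time reversal, $X_t-S_t$ is, up to a countable set, the range on $[0,t]$ of the running supremum of a copy of $X$. This range is Lebesgue-null, because the ladder height process of $X$ is a stable subordinator of index $\alpha-1<1$ [B, Lemma VIII.1]. So almost surely $S_q$ is null for all rational $q$.

For arbitrary $t$, each element of $S_t$ other than $X_{t-}$ and $X_t$ is smaller than $X_{t-}$. It therefore lies in $S_q$ for rational $q<t$ close to $t$. Hence all the sets $S_t$ are null. The same holds for $\mathbf e$, which is a rescaled piece of $X$.

The function $s\mapsto\inf_{[s,t]}\mathbf e$ increases from $0$ to $\mathbf e_t$, and its jump at $u$ is $x_u(t)$. Its range is null, so it is the sum of its jumps. This proves the identity.

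Each $x_u$ is continuous except for a jump from $0$ to $\Delta_u$ at $u$. So, for a finite set $U$ of jump times, $\mathbf e-\sum_{u\in U}x_u$ is càdlàg with no negative jumps, hence upper semicontinuous. These functions decrease to $0$ as $U$ grows, and Dini's theorem gives uniformity. ∎

Each term of (1) is continuous in $(s,t)$, since $0$ and $\Delta_u$ are the same point of the circle. It is also at most $x_u(s)+x_u(t)$. So $d$ and $R$ are continuous pseudometrics with $d/2\le R\le d$. In particular $p$ is continuous, $K$ is compact, and $\nu$ has full support.

**The discrete formula.** List the vertices of $T_n$ in depth-first order as $v_0,\dots,v_{n-1}$. If $v_i$ has $k_i$ children, then $W_0=0$ and $W_{i+1}-W_i=k_i-1$. Identify $j\in\{1,\dots,n-1\}$ with the edge from $v_j$ to its parent, so that $V_n=\{1,\dots,n-1\}$ and $\rho_n=1$.

The cycle around $v_i$ has length $L_i=k_i+\mathbf 1_{i\ge1}$. On this cycle, give position $k_i+1-m$ to the edge to the $m$-th child, and position $0$ to the edge to the parent. Paths from $j$ first meet the cycle at position
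$$y_i(j)=\mathbf 1_{i<j}\Big(\min_{i<l\le j}W_l-W_i+1\Big)^+.\tag{2}$$
Indeed, the minimum equals $W_i+k_i-m$ when $v_j$ lies in the subtree of the $m$-th child of $v_i$. It is below $W_i$ once the subtree of $v_i$ has been explored.

From $v_i$ to its $m$-th child, $W$ increases by $k_i-m$. Summing along the ancestral line of $v_j$ gives
$$\sum_i y_i(j)=W_j+\mathrm{height}(v_j).\tag{3}$$
The cycles are glued in a tree-like way, so the series and parallel laws give
$$R_n(j,j')=\sum_i\varrho_{L_i/a_n}\big(y_i(j)/a_n,\ y_i(j')/a_n\big).\tag{4}$$
The same formula with $\delta$ in place of $\varrho$ gives $d_n$.

**The coupling.** By Skorokhod's representation theorem, we may assume that both limits in (H) hold almost surely. Fix an outcome for which they and Lemma 2 hold. Until the end of Section 4, only the walks and $B$ are random.

There are increasing homeomorphisms $\lambda_n$ of $[0,1]$ such that $j_n(t)=\lfloor n\lambda_n(t)\rfloor$ satisfies
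$$j_n(t)/n\to t\quad\text{and}\quad W_{j_n(t)}/a_n\to\mathbf e_t,\qquad\text{uniformly in }t.$$
Replace the values $0$ and $n$ of $j_n$ by $1$ and $n-1$. Both limits are preserved, since $W_{n-1}=0$ and $W_1/a_n\to\mathbf e_{0+}=0$. Now $j_n$ maps $[0,1]$ onto $V_n$.

**Lemma 3.** *Uniformly in $s,t$, we have $R_n(j_n(s),j_n(t))\to R(s,t)$ and $d_n(j_n(s),j_n(t))\to d(s,t)$.*

*Proof.* Given $\varepsilon>0$, choose by Lemma 2 a finite set $U$ of jump times with $\sum_{u\notin U}x_u\le\varepsilon$ on $[0,1]$. For large $n$, uniform convergence forces $j_n$ to step at each $u\in U$, say from $i_n(u)$ to $i_n(u)+1$. Then, using (2),
$$L_{i_n(u)}/a_n\to\Delta_u,\qquad y_{i_n(u)}(j_n(t))/a_n\to x_u(t)\quad\text{uniformly in }t.$$
So the terms of (4) indexed by $i_n(U)$ converge uniformly to the terms of (1) indexed by $U$.

Subtracting these coordinates from (3), and using $\mathrm{Height}(T_n)/a_n\to0$, gives
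$$\sum_{i\notin i_n(U)}y_i(j_n(t))/a_n\ \longrightarrow\ \mathbf e_t-\sum_{u\in U}x_u(t)\le\varepsilon\quad\text{uniformly in }t.$$
Since $\varrho_L(a,b)\le\delta_L(a,b)\le a+b$, the remaining terms contribute at most $2\varepsilon+o(1)$ to (4) and at most $2\varepsilon$ to (1). ∎

Put $t_j=\min j_n^{-1}(j)$, and define $\pi_n:V_n\to K$ by $\pi_n(j)=p(t_j)$. Then $\pi_n(\rho_n)=\rho$ and $\max_j|t_j-j/n|\to0$. By Lemma 3 and the continuity of $p$, there are positive numbers $\eta_n\to0$ such that
$$\begin{gathered}|R_n(x,y)-R(\pi_nx,\pi_ny)|\le\eta_n,\qquad|d_n(x,y)-d(\pi_nx,\pi_ny)|\le\eta_n\qquad(x,y\in V_n),\\ \nu_n\circ\pi_n^{-1}\to\nu\ \text{ weakly},\qquad\pi_n(V_n)\to K\ \text{ in Hausdorff distance}.\end{gathered}\tag{5}$$

## 3. Convergence of the semigroups

### 3.1 The Green kernel and the definition of $B$

A metric is a *resistance metric* if its restriction to each finite set is the effective resistance of a network on that set. It then comes from a unique resistance form $(\mathcal E,\mathcal F)$ [K1, Section 2.3]. In particular, $\mathcal F$ modulo constants is a Hilbert space under $\mathcal E$, and $R(x,y)$ is the squared norm of the functional $v\mapsto v(x)-v(y)$. On a finite network, $\mathcal E$ is the usual energy.

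Fix a root $\rho$. Let $g(x,\cdot)\in\mathcal F$ vanish at $\rho$ and represent the functional $v\mapsto v(x)-v(\rho)$. Then $g(x,y)=\mathcal E(g(x,\cdot),g(y,\cdot))$, so polarisation gives
$$\mathcal E(g(x,\cdot),v)=v(x)-v(\rho),\qquad g(x,y)=\tfrac12\big(R(\rho,x)+R(\rho,y)-R(x,y)\big).\tag{6}$$
On a finite network, this says that $(g(x,y))_{x,y\ne\rho}$ is the inverse of the Laplacian matrix with the root's row and column deleted.

**Lemma 4.** *$R$ is a resistance metric on $K$.*

*Proof.* Let $A\subset K$ be finite, and root it at any of its points. For $x\in A$, choose $x_n\in V_n$ with $\pi_nx_n\to x$. These points are distinct for large $n$. Eliminating the other vertices of $V_n$ by star–mesh transformations gives conductances $c_n$ on $A$ with effective resistances $R_n(x_n,y_n)$. These resistances tend to $R(x,y)$ by (5).

Since $0\le c_n(x,y)\le1/R_n(x_n,y_n)$, a subsequence of $c_n$ converges to some $c$. The matrix identity above passes to the limit. So the reduced Laplacian of $c$ is invertible, and its inverse is the matrix $g$ built from $R|_{A\times A}$. Thus $c$ is connected, and its effective resistance is $g(x,x)+g(y,y)-2g(x,y)=R(x,y)$. ∎

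We can now define $B$ as in [A], using the following results of Kigami [K2, Corollary 6.4, Theorems 9.4 and 10.4]. On a compact resistance metric space $K$ with a finite measure $\nu$ of full support, $\mathcal F$ is dense in $C(K)$, and $(\mathcal E,\mathcal F)$ is a regular Dirichlet form on $L^2(\nu)$. Its Hunt process $B$ has a continuous transition density. So, for $f\in C(K)$, the function $P_tf(x)=\mathbb E_xf(B_t)$ is the continuous version of the $L^2$ semigroup applied to $f$.

We have $|v(x)-v(y)|^2\le R(x,y)\mathcal E(v,v)$. By Arzelà–Ascoli, $\mathcal F$ with the norm $(\mathcal E(v,v)+\int v^2d\nu)^{1/2}$ embeds compactly in $C(K)$, and hence in $L^2(\nu)$. The form therefore has a basis of eigenfunctions $f\in\mathcal F$:
$$\mathcal E(f,v)=\lambda\int fv\,d\nu\quad(v\in\mathcal F),\qquad P_tf=e^{-\lambda t}f.$$
Their span is dense in $\mathcal F$, hence in $C(K)$.

### 3.2 The key estimate

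Let $Q_n$ be the transition matrix of $Z^n$, let $N=4na_n$, and let $\|\cdot\|$ denote the supremum norm.

**Proposition 5.** *For every $f\in C(K)$, the map $t\mapsto P_tf$ is norm-continuous on $[0,\infty)$, and*
$$\sup_{k\ge0}\big\|Q_n^k(f\circ\pi_n)-(P_{k/N}f)\circ\pi_n\big\|\to0.$$
*Both statements hold uniformly for $f$ in a compact subset of $C(K)$.*

*Proof.* All the operators involved are linear contractions, so it suffices to treat one eigenfunction $f$. If $\lambda=0$, then $f$ is constant and there is nothing to prove. Let $\lambda>0$. Testing the eigenvalue equation against $1$ and against $g(x,\cdot)$ gives
$$\int f\,d\nu=0,\qquad f(x)=f(\rho)+\lambda\int g(x,y)f(y)\,\nu(dy).$$

Copy this formula on $V_n$. With $g_n$ the kernel (6) built from $R_n$ and $\rho_n$, set
$$w_n=f\circ\pi_n-\int f\circ\pi_n\,d\nu_n,\qquad f_n(x)=f(\rho)+\lambda\int g_n(x,y)w_n(y)\,\nu_n(dy).$$
By (5), both $\|w_n-f\circ\pi_n\|$ and $\|f_n-f\circ\pi_n\|$ tend to $0$. The second limit is uniform in $x$ because $g$ is Lipschitz on the compact space $K\times K$.

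The metric $R_n$ corresponds to conductance $a_n$ on every edge. There are $n-1$ vertices, all of degree 4, so its energy is
$$\mathcal E_n(\phi,v)=h^{-1}\int(\phi-Q_n\phi)\,v\,d\nu_n,\qquad h^{-1}=4(n-1)a_n.$$
On the other hand, (6) and $\int w_n\,d\nu_n=0$ give $\mathcal E_n(f_n,v)=\lambda\int w_nv\,d\nu_n$ for every $v$. Hence $f_n-Q_nf_n=\lambda hw_n$, that is,
$$Q_nf_n=(1-\lambda h)f_n+\lambda h(f_n-w_n).\tag{7}$$
Once $\lambda h<1$, iterating (7) gives, for every $k$,
$$\big\|Q_n^kf_n-(1-\lambda h)^kf_n\big\|\le\sum_{i<k}(1-\lambda h)^i\lambda h\,\|f_n-w_n\|\le\|f_n-w_n\|\to0.$$
Finally, $\sup_k|(1-\lambda h)^k-e^{-\lambda k/N}|\to0$, because $h\to0$ and $Nh\to1$. ∎

## 4. Proof of Theorem 1

Put $Y^n_t=\pi_n(Z^n_{\lfloor Nt\rfloor})$, a process in $K$ started at $\rho$. We use Aldous's criterion [Ka, Theorems 16.10 and 16.11]. It says that $Y^n\to B$ in law for the Skorokhod topology, provided that:

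- the finite-dimensional distributions converge;
- $R(Y^n_{\tau_n},Y^n_{\tau_n+s_n})\to0$ in probability, for all bounded stopping times $\tau_n$ and positive constants $s_n\to0$.

**Finite-dimensional distributions.** For $0=t_0\le t_1<\dots<t_m$ and $\phi_i\in C(K)$, the Markov property gives
$$\mathbb E\prod_i\phi_i(Y^n_{t_i})=Q_n^{k_1}\Big((\phi_1\circ\pi_n)\,Q_n^{k_2}\big((\phi_2\circ\pi_n)\cdots\big)\Big)(\rho_n),$$
where $k_i/N\to t_i-t_{i-1}$. Applying Proposition 5 from the inside outwards gives the limit $\mathbb E\prod_i\phi_i(B_{t_i})$.

**Stopping times.** Between $\tau_n$ and $\tau_n+s_n$, the walk makes $l_n$ or $l_n+1$ steps, where $l_n=\lfloor Ns_n\rfloor$. The functions $\psi_z=R(z,\cdot)$, $z\in K$, form a compact subset of $C(K)$, and $\psi_z(z)=0$. The strong Markov property at step $\lfloor N\tau_n\rfloor$ and Proposition 5 give
$$\mathbb E\,R(Y^n_{\tau_n},Y^n_{\tau_n+s_n})\le\sum_{k\in\{l_n,l_n+1\}}\ \sup_{z\in K}P_{k/N}\psi_z(z)+o(1)\longrightarrow0.$$

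So $Y^n\to B$ in law. The jumps of $Y^n$ have size at most $a_n^{-1}+\eta_n\to0$. Hence $B$ is continuous, and the convergence holds for the locally uniform topology, with respect to either $R$ or $d$.

**The embedding.** Equip the $V_n$ and $K$ with either $(d_n,d)$ or $(R_n,R)$. In their disjoint union, link each $x\in V_n$ to $\pi_n(x)$ at cost $\eta_n$, and take the shortest-path metric. By (5), the links create no shortcuts, so every space embeds isometrically. Also by (5), $V_n\to K$ in Hausdorff distance. Finally, $Z^n_{\lfloor Nt\rfloor}$ is within $\eta_n$ of $Y^n_t$ for all $t$, so it has the same limit $B$. ∎

## 5. Supplement: volume growth with optimal exponents

Let $v(x,r)$ be the $\nu$-measure of the open ball of radius $r$ about $x$, for $d$ or for $R$. Put $\ell=\log(1/r)$.

**Theorem 6.** *There are constants $0<c<C<\infty$, depending only on $\alpha$, such that almost surely the following quantities lie in $[c,C]$:*

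1. *for all small $r$,*
$$\frac{\sup_xv(x,r)}{r^\alpha\ell}\qquad\text{and}\qquad\frac{\inf_xv(x,r)}{r^\alpha\ell^{1-\alpha}};$$
2. *for $\nu$-almost every $x$,*
$$\limsup_{r\downarrow0}\frac{v(x,r)}{r^\alpha\log\ell}\qquad\text{and}\qquad\liminf_{r\downarrow0}\frac{v(x,r)}{r^\alpha(\log\ell)^{1-\alpha}}.$$

This contains the small-ball estimates of [A, Theorems 1.2 and 1.3]. There, the upper bounds on large volumes have exponent $(4\alpha-3)/(\alpha-1)$ in place of $1$, and the lower bounds on small volumes have exponent $-\alpha$ in place of $1-\alpha$. To my knowledge, the matching exponents are new. I do not revisit Archer's heat kernel and spectral results.

The main simplification is Lemma 7, which replaces Archer's iterated Williams decomposition by one exponential martingale. It is in the spirit of pruning Lévy trees [ADV]. The use of oscillations and of separating loops follows [CK, A].

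### 5.1 Setting

Since $d/2\le R\le d$, it suffices to treat $d$. From now on, define $\Delta_u$, $x_u$ and $d$ from $X$ on $[0,\infty)$, by the same formulas. Put
$$\beta_u(t)=\min(x_u(t),\Delta_u-x_u(t)),\qquad V(t,r)=\mathrm{Leb}\{s\ge0:d(s,t)<r\}.$$
We use two deterministic facts:
$$d(s,t)\le X_s+X_t-2\inf_{[s,t]}X\qquad(s<t),\tag{8}$$
$$\beta_u(t)\ge r\ \text{ and }\ d(s,t)<r\quad\Longrightarrow\quad|x_u(s)-x_u(t)|<r.\tag{9}$$

For (8), which is from [CK], let $I=\inf_{[s,t]}X$. For $u\in(s,t]$, the numbers $|x_u(s)-x_u(t)|$ are the jumps of $u\mapsto\inf_{[u,t]}X$, which increases from $I$ to $X_t$. For $u\le s$, they are the jumps of $u\mapsto\max(I,\inf_{[u,s]}X)$, which increases within $[I,X_s]$. For (9), the other way round the loop passes through its base point, so it has length at least $r$.

Let $u_0$ be the time of the first jump larger than $1$. Among the excursions of $(X_s)_{s\ge u_0}$ above its running infimum before it reaches $X_{u_0}-1$, let $[a,b]$ be the interval of the longest. By Itô's excursion theory, $[a,b]$ codes a copy of $K$, with distances multiplied by $(b-a)^{1/\alpha}$ and masses by $b-a$. It suffices to prove the theorem for this copy.

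On $[a,b]$, the function $\beta_{u_0}$ is a positive constant. For $t\in[a,b]$ and $s\notin[a,b]$, we have $d(s,t)\ge d(a,t)$. Thus $V(t,r)$ bounds from above the mass of the ball in our copy, with equality when $r\le d(a,t)$.

Below, $c$ and $C$ may change from line to line. Bounds along $r=2^{-k}$ extend to all small $r$ by monotonicity.

### 5.2 No ball is too heavy

For a finite stopping time $S$, let $S'$ be the first later time at level $X_S-3r$. Define the *block*
$$A(S)=\{s\in[S,S']:\beta_u(s)<2r\text{ for all }u>S\}.$$

**Lemma 7.** *Conditionally on the past at $S$, $\ \mathbb P(\mathrm{Leb}\,A(S)>\lambda r^\alpha)\le Ce^{-c\lambda}$ for all $\lambda>0$.*

*Proof.* By the strong Markov property and scaling, take $S=0$ and $r=1$. For each $u$ with $\Delta_u>4$, let $\sigma_u$ and $\sigma'_u$ be the first times after $u$ at levels $X_u-2$ and $X_{u-}+2$. Across $G_u=(\sigma_u,\sigma'_u]$, the process $X$ decreases by $\Delta_u-4$. On $G_u$ we have $\beta_u\ge2$.

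Let $H$ be the indicator of the complement of $\bigcup_uG_u$. It is predictable and equals $1$ on $A(0)$. For $u<u'$, the absence of negative jumps implies that $G_{u'}\subset G_u$ if $u'\in G_u$, and that the two intervals are disjoint otherwise. So $\{H=0\}$ is the disjoint union of the $G_u$ with $H_u=1$.

Let $\widetilde X_t=X_t-\sum_{u\le t}(\Delta_u-4)^+$. In the integral $\int H\,d\widetilde X$, omitting a completed interval $G_u$ exactly cancels the truncation of the jump at $u$. Hence, for $t\in A(0)$,
$$\int_0^tH\,d\widetilde X=X_t-\sum_{\substack{\Delta_u>4,\ H_u=1\\u\le t\le\sigma_u}}(\Delta_u-4)\ \ge\ X_t-\sum_ux_u(t)\ \ge\ \inf_{[0,t]}X\ \ge\ -3.$$

The Lévy process $\widetilde X$ has bounded jumps and negative mean. So $\mathbb Ee^{\theta\widetilde X_1}=e^{-\kappa}$ for some $\theta,\kappa>0$. Since $H$ takes only the values $0$ and $1$,
$$\exp\Big(\theta\int_0^tH\,d\widetilde X+\kappa\int_0^tH_s\,ds\Big)$$
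is a positive local martingale started at $1$. If $\mathrm{Leb}\,A(0)>\lambda$, it exceeds $e^{\kappa\lambda-3\theta}$ at some time. The maximal inequality finishes the proof. ∎

Let $t\in[a,b]$ and $r\le\beta_{u_0}(a)$. Let $u$ be the last jump time with $\beta_u(t)\ge r$, and put $i=\lfloor(\Delta_u-x_u(t))/r\rfloor-1$. If $d(s,t)<r$, then (9) gives $s\ge u$ and
$$ir<X_u-\inf_{[u,s]}X<(i+3)r.$$
Also $\beta_{u'}(s)\le\beta_{u'}(t)+d(s,t)<2r$ for all $u'>u$. So the whole ball about $t$ lies in the block $A(S_{u,i})$, where $S_{u,i}$ is the first time from $u$ onwards at level $X_u-ir$.

Fix an integer $t_0$, and consider the pairs $(u,i)$ with $u\le t_0$ and $0\le i\le\Delta_u/r-2$. Their expected number is at most
$$Ct_0\int_{2r}^\infty(z/r)\,z^{-1-\alpha}\,dz\le Ct_0r^{-\alpha}.$$
By Lemma 7, those of their blocks with measure above $\lambda r^\alpha$ have expected number at most $Ct_0r^{-\alpha}e^{-c\lambda}$, and expected total measure at most $Ct_0e^{-c\lambda}$.

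Take $r=2^{-k}$ and a large constant $C'$. The first bound is summable for $\lambda=C'k$, and the second for $\lambda=C'\log k$. Borel–Cantelli gives the upper bounds on the supremum and on the limsup. In particular $\nu$ has no atoms, so $d(a,t)>0$ for almost every $t\in[a,b]$.

### 5.3 No ball is too light

A real Lévy process of unbounded variation stays uniformly close on $[0,1]$ to any given line through the origin with positive probability [S]. So, with $X^*=\sup_{[0,1]}|X|$, there is $q>0$ bounding from below the probability of each of the events
$$\{X^*<1,\ X_1>0\},\qquad\{X^*<1,\ X_1<0\},\qquad\{X^*<2,\ X_1<-1\}.\tag{10}$$

Let $S$ be a finite stopping time, $m\ge1$ an integer, and $h=r/m$. Cut the descent from $X_S$ to $X_S-r$ into $m$ independent descents of height $h$. Each one, with probability at least $q$, begins by staying strictly within $h$ of its starting level for time $h^\alpha$. By (8), all such times are within distance $3r$ of $S$. Chernoff's bound gives
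$$\mathbb P\big(V(S,3r)<\tfrac q2r^\alpha m^{1-\alpha}\big)\le e^{-qm/8}.\tag{11}$$

Take $S$ deterministic, $r=2^{-k}$ and $m=\lceil C'\log k\rceil$. Borel–Cantelli and Fubini give the lower bound on the liminf.

For the infimum, keep $r=2^{-k}$, and set $U_0=0$ and $U_{i+1}=\inf\{s>U_i:|X_s-X_{U_i}|\ge r\}$. By (8), every point of $[U_i,U_{i+1})$ is within $3r$ of $U_i$. The increments $U_{i+1}-U_i$ are independent, and each is at least $r^\alpha$ with probability at least $q$. Since $\alpha<2$, Chernoff's bound gives $U_{4^k}\to\infty$ almost surely.

Apply (11) at all $U_i$ with $i<4^k$, taking $m=\lceil C'k\rceil$. By a union bound and Borel–Cantelli, for large $k$,
$$V(t,6r)\ge cr^\alpha k^{1-\alpha}\qquad\text{for all }t\le b.$$
By connectedness, every ball of small radius $r$ in our copy of $K$ contains a ball of radius $r/4$ centred at distance at least $r/4$ from $a$. The mass of that smaller ball is given by $V$. This proves the lower bound on the infimum.

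### 5.4 Heavy and light balls occur

Fix $r>0$, $\varepsilon\ge0$, an integer $m\ge40$, and $t\ge\varepsilon+2mr^\alpha$. We construct two events of probability at least $e^{-Cm}$, depending only on the increments of $X$ within $\{s:\varepsilon\le|s-t|\le\varepsilon+2mr^\alpha\}$. Provided that
$$X\text{ oscillates by at most }r/10\text{ on }[t-\varepsilon,t+\varepsilon],\tag{12}$$
they imply, respectively,
$$V(t,7r)\ge mr^\alpha\qquad\text{and}\qquad V(t,r/2)\le3r^\alpha m^{1-\alpha}+2\varepsilon.\tag{13}$$

**The heavy event.** Take $m$ consecutive intervals of length $r^\alpha$, starting at $t+\varepsilon$. On each, require a rescaled copy of one of the first two events in (10), with the increment directed towards the level $X_{t+\varepsilon}$ (either sign on the first interval). This has probability at least $q^m$. It keeps $X$ within $2r$ of that level, so (8) gives the first bound in (13).

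**The light event.** Put $h=r/m$ and $\tau=mh^\alpha=r^\alpha m^{1-\alpha}$. Let $J_1,J_2$ be consecutive intervals of length $\tau$, with $J_2$ ending at $t-\varepsilon$. Let $J_3=[t+\varepsilon,t+\varepsilon+\tau]$. Let $X'$ be $X$ with its jumps larger than $6r$ removed. Require that:

- $X'$ satisfies a rescaled copy of the third event in (10) on each of the $3m$ subintervals of length $h^\alpha$;
- $X$ has exactly one jump larger than $6r$ in $J_1\cup J_2\cup J_3$, at a time $u\in J_1$.

The two requirements are independent. The first has probability at least $q^{3m}$, because the same event for $X$ already excludes large jumps. The second has probability at least $cm^{1-\alpha}$.

On this event, $X'$ falls by between $r$ and $2r$ across each $J_i$. It never rises by more than $4h\le r/10$ within $J_1\cup J_2$. With $I=\inf_{[u,t]}X$, condition (12) therefore gives
$$0.9r\le X_u-I<5r,\qquad X_{t+\varepsilon+\tau}\le X_{t+\varepsilon}-r\le I-0.8r.$$
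The first inequalities show that $\beta_u(t)\ge0.9r$. By the last one and (9), the ball of radius $r/2$ about $t$ lies in $[u,t+\varepsilon+\tau]$. This gives the second bound in (13).

**Global bounds.** Take $\varepsilon=0$, $r=2^{-k}$ and $m=\lfloor\gamma k\rfloor$, with $\gamma>0$ so small that $e^{-Cm}\ge r^{1/2}$. For large $k$, any fixed interval contains $1/r$ disjoint windows of length $4mr^\alpha$. The probability that the heavy event fails in all of them is at most $\exp(-r^{-1/2})$, and likewise for the light event.

Apply Borel–Cantelli to every interval with rational endpoints. One of these lies in $(a,b)$ and has $d(a,\cdot)$ bounded away from $0$. This gives the lower bound on the supremum and the upper bound on the infimum.

**Local bounds.** Fix $t>0$. Take $r_k=e^{-k^2}$, $\varepsilon_k=kr_{k+1}^\alpha$ and $m_k=\lfloor\gamma\log k\rfloor$, with $\gamma$ so small that $e^{-Cm_k}\ge1/k$. For large $k$ we have $\varepsilon_k+2m_kr_k^\alpha\le\varepsilon_{k-1}$, so the events at different scales are independent. Hence heavy and light events each occur infinitely often.

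The oscillation in (12) has mean $C\varepsilon_k^{1/\alpha}=Ck^{1/\alpha}e^{-2k-1}r_k$. So almost surely (12) holds for all large $k$. Finally, $\varepsilon_k=o(r_k^\alpha m_k^{1-\alpha})$ and $m_k\sim\frac\gamma2\log\log(1/r_k)$. Thus (13) and Fubini give the lower bound on the limsup and the upper bound on the liminf. This proves Theorem 6. ∎
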